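\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,enumerate,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\calL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\SMR}{{\rm SMR}}
\newcommand{\DSMR}{{\rm DSMR}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Discrete stochastic maximal regularity: short proofs]{Discrete stochastic maximal regularity and maximal estimates: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

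\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Evangelopoulos-Ntemiris and Veraar on time discretizations of parabolic stochastic evolution equations. The equivalence of discrete and continuous stochastic maximal regularity follows from a single comparison with a conditional expectation of the mild solution. The maximal estimate in the trace space $D_A(1-\frac1p,p)$, $p>2$, follows from summation by parts and a bound for the modulus of continuity of stochastic integrals. The second argument needs neither a bounded $H^\infty$-calculus nor maximal regularity. It applies to every invertible sectorial operator of angle $<\pi/2$ on a UMD space with type $2$. Both proofs allow power weights in time.
\end{abstract}

\keywords{Discrete stochastic maximal regularity, maximal estimates, rational approximation, real interpolation, modulus of continuity}
\subjclass[2020]{Primary: 60H15; Secondary: 46B70, 47D06, 60H35, 65M12}

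\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stochastic maximal $L^p$-regularity is the linear estimate on which much of the theory of nonlinear parabolic SPDEs rests (see the survey \cite{AV}). Van Neerven, Veraar and Weis \cite{NVW12} established it for operators with a bounded $H^\infty$-calculus on $L^q$-spaces, together with a maximal estimate in the corresponding trace space. For numerical analysis one wants the same two estimates for time discretizations, with constants that do not depend on the stepsize.

For deterministic equations, discrete and continuous maximal regularity were compared in \cite{KP,Kem}. For stochastic equations on $L^q$-spaces, Li and Xie \cite{LX} treated the implicit Euler scheme. The general theory is due to Evangelopoulos-Ntemiris and Veraar \cite{EV}, and it has since been combined with finite elements in \cite{Eva}. It has two main theorems:
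\begin{enumerate}[(a)]
\item\label{it:a} discrete and continuous stochastic maximal regularity are equivalent;
\item\label{it:b} if $A$ is invertible and has a bounded $H^\infty$-calculus on a closed subspace of $L^q$, then the discrete solution satisfies a maximal estimate in the trace space.
\end{enumerate}

In this paper we prove both theorems by elementary means, and we use no result of \cite{EV}. The two proofs share one estimate for the scheme and are otherwise independent. It turns out that the $H^\infty$-calculus and the $L^q$-structure in \eqref{it:b} can be dropped.

\subsection{Formulation of the main results}
We state the results here without weights. The weighted versions are Theorems \ref{thm:equiv} and \ref{thm:max}. The following hypotheses are in force throughout, with $\Sigma_\theta\coloneqq\{z\in\C\setminus\{0\}\colon|\arg z|<\theta\}$.

\begin{assumption}\label{ass}\
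\begin{enumerate}[(1)]
\item $X_0$ is a UMD space with type $2$, the operator $A$ is sectorial on $X_0$ with angle $\omega(A)<\pi/2$, and $X_1=D(A)$ with the graph norm.
\item $R_\tau=r(\tau A)$, where either $r(z)=e^{-z}$, or $r$ is a rational function such that $|r|\le1$ on $\Sigma_\theta$ for some $\theta\in(\omega(A),\pi/2]$, $r(z)-e^{-z}=O(|z|^2)$ as $z\to0$, and $r(\infty)=0$.
\end{enumerate}
\end{assumption}

Every space isomorphic to a closed subspace of $L^q$, $q\in[2,\infty)$, is allowed in (1). Consistency of any order $\ell\ge1$ implies the condition at $0$ in (2). For the exponential function we put $\theta=\pi/2$. We write $X_\beta\coloneqq[X_0,X_1]_\beta$ and $X_{\beta,p}\coloneqq(X_0,X_1)_{\beta,p}$.

Let $W$ be a cylindrical Brownian motion in a Hilbert space $H$, and let $g$ be a strongly progressively measurable process with values in $\gamma(H,X_{1/2})$. The mild solution of $dy+Ay\,dt=g\,dW$, $y(0)=0$, is
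\[
y(t)\coloneqq\int_0^te^{-(t-s)A}g(s)\,dW(s).
\]
For a stepsize $\tau>0$ and $t_n=n\tau$, it is approximated by
\begin{equation}\label{eq:scheme}
Y_0\coloneqq0,\qquad Y_{n+1}\coloneqq R_\tau Y_n+R_\tau\int_{t_n}^{t_{n+1}}g(s)\,dW(s).
\end{equation}
Stochastic maximal $L^p$-regularity of $A$ means that the $L^p$-norm of $g$ controls that of $Ay$. Discrete stochastic maximal $\ell^p$-regularity of $R$ means that it controls $(\E\sum_n\tau\|AY_n\|_{X_0}^p)^{1/p}$, uniformly in $\tau$ (see Definition \ref{def:SMR}).

\begin{theorem}[Equivalence of the discrete and the continuous estimate]\label{thm:introequiv}
Under Assumption \ref{ass}, for every $p\in[2,\infty)$ the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ has stochastic maximal $L^p$-regularity;
\item $R$ has discrete stochastic maximal $\ell^p$-regularity.
\end{enumerate}
\end{theorem}

This is \cite[Theorems 1.2 and 3.6]{EV}. There the mild solution is compared with the exponential Euler scheme, that scheme is compared with a rational one, and the converse is derived from an optimal convergence rate. We keep the idea from \cite{EV} that the difference of two convolutions has a summable kernel, but we compare $Y_n$ directly with $\E[y(t_{n+1})\,|\,\F_{t_n}]$. The conditioning removes the singular part of the kernel, so that no terms near the diagonal have to be treated separately. For the converse, Fatou's lemma suffices.

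\begin{theorem}[Maximal estimate without $H^\infty$-calculus]\label{thm:intromax}
Let Assumption \ref{ass} hold, let $0\in\rho(A)$, and let $p\in(2,\infty)$. There is a constant $C$ such that for all $\tau>0$ and all $g\in L^p_{\mathbb F}(\Omega;L^p(\R_+;\gamma(H,X_{1/2})))$,
\[
\E\sup_{n\ge1}\|Y_n\|_{X_{1-\frac1p,p}}^p\le C^p\,\E\|g\|^p_{L^p(\R_+;\gamma(H,X_{1/2}))}.
\]
\end{theorem}

Under the additional hypotheses listed in \eqref{it:b}, this is \cite[Theorem 1.4]{EV}. The proof there interpolates $(Y_n)$ linearly, applies a trace theorem for Bessel potential spaces, and splits a fractional time derivative into seven terms. It relies on the maximal regularity theorem of \cite{NVW12}, on the operator-valued $H^\infty$-calculus, and on $\mathcal R$-boundedness of discrete stochastic convolutions.

Our proof is pathwise. Summation by parts bounds the trace norm of $Y_n$ by a Besov seminorm of the martingale $\int_0^\cdot g\,dW$, which involves neither $n$ nor the scheme. That seminorm is then estimated with the inequalities of Burkholder--Davis--Gundy and Lenglart and the Marcinkiewicz interpolation theorem.

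The individual devices are known. Summation by parts is the discrete form of the integration by parts used for stochastic convolutions in, for example, \cite{PV}. Related Besov estimates for stochastic integrals and martingales can be found in \cite{OV,FS}. The interpolation step is modelled on the proof of the Jawerth--Franke embeddings \cite{Jaw,Fra}. We are not aware of an earlier proof of the trace estimate for arbitrary analytic semigroups.

Theorem \ref{thm:intromax} also covers operators without stochastic maximal regularity, such as the diagonal operator on $\ell^2(\ell^4)$ from \cite{LNVW}. The condition $p>2$ is essential to our argument. For integrands that are only square integrable in time, maximal estimates can fail for analytic semigroups \cite{VvW}. We do not revisit the Hilbert space result for $p=2$ in \cite[Proposition 1.5]{EV}, which has its own short proof by dilation.

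\subsection*{Overview}
Section \ref{sec:prel} collects the classical results that we use and proves the estimate for the scheme. Section \ref{sec:equiv} contains the proof of Theorem \ref{thm:introequiv}, and Section \ref{sec:max} that of Theorem \ref{thm:intromax}.

\subsection*{Notation}
We put $w_\alpha(t)\coloneqq t^\alpha$, $a_+\coloneqq\max\{a,0\}$ and $I_g(t)\coloneqq\int_0^tg\,dW$. The subscript $\mathbb F$ indicates strongly progressively measurable processes. For $g\in L^p_{\mathbb F}(\Omega;L^p(0,T,w_\alpha;\gamma(H,X_{1/2})))$ we write
\[
G(s)\coloneqq\|g(s)\|_{\gamma(H,X_{1/2})},\qquad \|g\|_{p,\alpha}\coloneqq\Big(\E\int_0^TG(s)^ps^\alpha\,ds\Big)^{1/p}.
\]
The constants in $\lesssim$ may depend on $p$, $\alpha$, $r$, the spaces, and the sectoriality constant and angle of $A$. In Section \ref{sec:max} they may also depend on $\|A^{-1}\|$. They never depend on $\tau$, $T$ or $g$.

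\section{Preliminaries}\label{sec:prel}

\subsection{Sectorial operators and interpolation}
For background we refer to \cite{Haa,HNVW1,HNVW2}. Fix $\nu\in(\omega(A),\theta)$. Sectoriality gives $\|(\lambda-A)^{-1}\|_{\calL(X_0)}\lesssim|\lambda|^{-1}$ for $\lambda\in\partial\Sigma_\nu\setminus\{0\}$. Consequently,
\begin{equation}\label{eq:resolvent}
\|A(\lambda-A)^{-1}\|_{\calL(X_\beta,X_0)}\lesssim|\lambda|^{-\beta},\qquad\lambda\in\partial\Sigma_\nu\setminus\{0\},
\end{equation}
for $\beta=0$ and $\beta=1$, and by interpolation for $\beta=\frac12$. The operators $e^{-tA}$ and $tAe^{-tA}$ are uniformly bounded on $X_0$.

The functional
\[
K(h,x)\coloneqq\inf\{\|x_0\|_{X_0}+h\|x_1\|_{X_1}\colon x=x_0+x_1\},\qquad h>0,
\]
is an equivalent norm on $X_0$ for each $h$. By the definition of the real interpolation spaces,
\begin{equation}\label{eq:tracenorm}
\|x\|^p_{X_{1-\frac{1+\alpha}p,p}}=\int_0^\infty\Big(\frac{K(h,x)}h\Big)^ph^\alpha\,dh,\qquad\alpha\in(-1,p-1).
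\end{equation}
Since $X_1$ is isomorphic to $X_0$, and since UMD and type $2$ are preserved by complex interpolation, $X_{1/2}$ is a UMD space with type $2$ (see \cite[Chapter 4]{HNVW1} and \cite[Chapter 7]{HNVW2}).

\subsection{Approximation schemes}
The next lemma contains all that we need about the scheme. It is a variant of the classical estimates in \cite[Chapter 9]{Tho} and replaces \cite[Lemma 2.3]{EV}.

\begin{lemma}\label{lem:scheme}
Let $(k,\beta)\in\{(0,\frac12),(1,\frac12),(1,1)\}$. For all $\tau>0$, $m\ge1$ and $t\in[t_m,t_{m+1}]$,
\begin{equation}\label{eq:kernel}
\|A^k(R_\tau^m-e^{-tA})\|_{\calL(X_\beta,X_0)}\lesssim\tau\,t_m^{\beta-k-1}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a scalar estimate.} On $\overline{\Sigma_\nu}\setminus\{0\}$ consider the continuous function $(|r(z)|^{-1}-1)/|z|$. By the maximum principle it takes values in $(0,\infty]$. It is bounded away from zero near $0$, because $|r(z)|=1-\operatorname{Re}z+O(|z|^2)$, and near $\infty$, because $r(z)=O(|z|^{-1})$. Hence there is $c\in(0,\cos\nu]$ such that on $\overline{\Sigma_\nu}$
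\[
|r(z)|,\ |e^{-z}|\le(1+c|z|)^{-1},\qquad|r(z)-e^{-z}|\lesssim|z|^2(1+c|z|)^{-3}.
\]
The last bound follows from consistency for small $z$ and from the first two otherwise. Telescoping and Bernoulli's inequality give
\[
|r(z)^m-e^{-mz}|\lesssim m|z|^2(1+c|z|)^{-m-2}\le m|z|^2(1+cm|z|/3)^{-3}.
\]
Moreover, $|e^{-mz}-e^{-uz}|\le|z|e^{-cm|z|}$ for $u\in[m,m+1]$. Taking $z=\tau\lambda$ and $u=t/\tau$, we see that $f(\lambda)\coloneqq r(\tau\lambda)^m-e^{-t\lambda}$ satisfies
\[
|f(\lambda)|\lesssim\frac{\tau|\lambda|}{(1+t_m|\lambda|)^2},\qquad\lambda\in\overline{\Sigma_\nu}.
\]

\emph{Step 2: the Dunford integral.} We have $R_\tau^m-e^{-tA}=f(A)=\frac1{2\pi i}\int_{\partial\Sigma_\nu}f(\lambda)(\lambda-A)^{-1}d\lambda$. For $x\in X_\beta$ it follows that
\[
A^kf(A)x=\frac1{2\pi i}\int_{\partial\Sigma_\nu}\lambda^{k-1}f(\lambda)\,A(\lambda-A)^{-1}x\,d\lambda.
\]
For $k=1$ this uses that $A$ is closed. For $k=0$ it uses $(\lambda-A)^{-1}=\lambda^{-1}+\lambda^{-1}A(\lambda-A)^{-1}$ and Cauchy's theorem in the form $\int_{\partial\Sigma_\nu}\lambda^{-1}f(\lambda)\,d\lambda=0$. By \eqref{eq:resolvent} and Step 1, the integral converges absolutely and its norm is at most a constant times
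\[
\|x\|_{X_\beta}\int_0^\infty\frac{\tau s^{k-\beta}}{(1+t_ms)^2}\,ds=\|x\|_{X_\beta}\,\tau\,t_m^{\beta-k-1}\int_0^\infty\frac{v^{k-\beta}}{(1+v)^2}\,dv.
\]
The last integral is finite since $|k-\beta|<1$.
\end{proof}

\subsection{Stochastic integration}
We work on a probability space $(\Omega,\F,\P)$ with a complete filtration $\mathbb F=(\F_t)_{t\ge0}$. We need two standard inequalities. The first can be found in \cite{NVW07,NVW15}, the second in \cite{Len} and \cite[Proposition IV.4.7]{RY}.

\begin{proposition}[Burkholder--Davis--Gundy]\label{prop:BDG}
Let $X$ be a UMD space with type $2$ and let $q\in[2,\infty)$. If $g$ is strongly progressively measurable with paths in $L^2_{\rm loc}([0,\infty);\gamma(H,X))$, then $I_g$ has a continuous version and
\[
\E\sup_{t\ge0}\|I_g(t)\|_X^q\le C_{q,X}\,\E\|g\|^q_{L^2(\R_+;\gamma(H,X))}.
\]
\end{proposition}

\begin{proposition}[Lenglart]\label{prop:Lenglart}
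Let $U$ and $V$ be continuous, adapted, nondecreasing processes with $U_0=V_0=0$. If $\E U_\sigma\le\E V_\sigma$ for all bounded stopping times $\sigma$, then $\E U_\infty^{1/2}\le3\,\E V_\infty^{1/2}$.
\end{proposition}

Weights will enter through the following form of H\"older's inequality. Let $b\in[2,\infty)$, and suppose that $a\le0$ or $a<\frac12-\frac1b$. Then for $h>0$, integers $j\ge0$, $J=[jh,(j+1)h]$, and measurable $\varphi$,
\begin{equation}\label{eq:Holder}
((j+1)h)^a\,h^{-1/2}\|\varphi\|_{L^2(J)}\le C_{a,b}\,h^{-1/b}\|w_a\varphi\|_{L^b(J)}.
\end{equation}
To see this, write $s\in J$ as $s=(j+v)h$ with $v\in[0,1]$. Then $v(j+1)h\le s\le(j+1)h$, so that
\begin{equation}\label{eq:weight}
v^{a_+}((j+1)h)^a\le s^a\qquad\text{for every }a\in\R.
\end{equation}
Now apply H\"older's inequality on $(0,1)$, noting that $v^{-a_+}\in L^{b^*}(0,1)$ for $\frac1{b^*}=\frac12-\frac1b$.

In particular, \eqref{eq:Holder} with $b=p$ and $a=\alpha/p$ shows that all the integrands below belong to $L^p(\Omega;L^2(0,t;\gamma(H,X_{1/2})))$ for finite $t\le T$. Thus their stochastic integrals exist.

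\section{Discrete stochastic maximal regularity}\label{sec:equiv}

In this section $T\in(0,\infty]$, $p\in[2,\infty)$, and either $\alpha=0$ or $\alpha\in(-1,\frac p2-1)$. If $T<\infty$, a stepsize $\tau$ is called admissible when $N\coloneqq T/\tau$ is an integer. If $T=\infty$, every $\tau>0$ is admissible and $N\coloneqq\infty$. Solving the recursion \eqref{eq:scheme} gives
\begin{equation}\label{eq:conv}
Y_n=\sum_{j=0}^{n-1}R_\tau^{n-j}\big(I_g(t_{j+1})-I_g(t_j)\big).
\end{equation}
Since $r(\infty)=0$, the operator $R_\tau$ maps $X_0$ into $X_1$, and so $Y_n\in X_1$.

\subsection{Definitions and the equivalence theorem}
The definitions are those of \cite{EV}.

\begin{definition}\label{def:SMR}
Below, $g$ ranges over $L^p_{\mathbb F}(\Omega;L^p(0,T,w_\alpha;\gamma(H,X_{1/2})))$.
\begin{enumerate}[(1)]
\item We write $A\in\SMR(p,\alpha,T)$ if there is a constant $C$ such that, for all $g$, the mild solution takes values in $X_1$ almost everywhere and
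\[
\E\int_0^T\|Ay(t)\|_{X_0}^p\,t^\alpha\,dt\le C^p\|g\|_{p,\alpha}^p.
\]
\item We write $R\in\DSMR(p,\alpha,T)$ if there is a constant $C$ such that, for all $g$ and all admissible $\tau$,
\[
\E\sum_{n=0}^{N-1}\tau\,t_{n+1}^\alpha\|AY_n\|_{X_0}^p\le C^p\|g\|_{p,\alpha}^p.
\]
\end{enumerate}
The best constants are denoted by $C_{\SMR}$ and $C_{\DSMR}$.
\end{definition}

\begin{theorem}\label{thm:equiv}
Under Assumption \ref{ass}, $A\in\SMR(p,\alpha,T)$ if and only if $R\in\DSMR(p,\alpha,T)$. Moreover,
\[
C_{\SMR}\le C_{\DSMR}\le C\,(C_{\SMR}+1),
\]
where $C$ depends only on $p$, $\alpha$, $X_0$, $r$, and the sectoriality constant and angle of $A$.
\end{theorem}

The case $\alpha=0$ is Theorem \ref{thm:introequiv}, with the bounds on the constants stated in \cite[Theorem 3.6]{EV}. In the proof, $\|\cdot\|_p$ denotes the norm of $L^p(\Omega;X_0)$.

\subsection{From the continuous to the discrete estimate}
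Suppose that $A\in\SMR(p,\alpha,T)$. For $0\le n<N$ let
\[
Z_n\coloneqq\E[y(t_{n+1})\,|\,\F_{t_n}]=\int_0^{t_n}e^{-(t_{n+1}-s)A}g(s)\,dW(s).
\]
For every $t\in(t_n,t_{n+1})$ we have $Z_n=e^{-(t_{n+1}-t)A}\,\E[y(t)\,|\,\F_{t_n}]$. Conditional expectations are contractive and the semigroup is bounded, so $\|AZ_n\|_p\lesssim\|Ay(t)\|_p$ for almost all such $t$. Integrating \eqref{eq:weight} shows that $\tau t_{n+1}^\alpha\le(1+\alpha_+)\int_{t_n}^{t_{n+1}}t^\alpha dt$. Therefore,
\begin{equation}\label{eq:Z}
\sum_{n<N}\tau t_{n+1}^\alpha\|AZ_n\|_p^p\lesssim\int_0^T\|Ay(t)\|_p^p\,t^\alpha\,dt\le C_{\SMR}^p\|g\|_{p,\alpha}^p.
\end{equation}

It remains to estimate
\[
A(Y_n-Z_n)=\sum_{j=0}^{n-1}\int_{t_j}^{t_{j+1}}A\big(R_\tau^{n-j}-e^{-(t_{n+1}-s)A}\big)g(s)\,dW(s).
\]
In the $j$-th term $t_{n+1}-s\in[t_{n-j},t_{n-j+1}]$. By \eqref{eq:kernel}, the operator in front of $g(s)$ therefore has norm $\lesssim\tau^{-1/2}(n-j)^{-3/2}$ in $\calL(X_{1/2},X_0)$. Put $a\coloneqq\alpha/p$ and $d_j\coloneqq\|w_aG\|_{L^p(\Omega\times(t_j,t_{j+1}))}$, so that $\sum_jd_j^p=\|g\|_{p,\alpha}^p$. We apply Proposition \ref{prop:BDG} and \eqref{eq:Holder}, with $b=p$, to each term and obtain
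\[
\tau^{1/p}t_{n+1}^a\|A(Y_n-Z_n)\|_p\lesssim\sum_{j=0}^{n-1}(n-j)^{-3/2}\Big(\frac{n+1}{j+1}\Big)^ad_j\lesssim\sum_{j=0}^{n-1}(n-j)^{-3/2+a_+}d_j.
\]
The last step uses $1\le\frac{n+1}{j+1}\le2(n-j)$. Since $a_+<\frac12$, the kernel is summable, and Young's inequality gives
\[
\sum_{n<N}\tau t_{n+1}^\alpha\|A(Y_n-Z_n)\|_p^p\lesssim\|g\|_{p,\alpha}^p.
\]
Together with \eqref{eq:Z}, this proves that $C_{\DSMR}\lesssim C_{\SMR}+1$. \qed

\subsection{From the discrete to the continuous estimate}
Suppose that $R\in\DSMR(p,\alpha,T)$. First let $g$ be an adapted step process of finite rank with values in $X_1$, that is, a finite sum of terms $\one_{(s_0,s_1]\times F}\,e\otimes x$ with $s_1<\infty$, $F\in\F_{s_0}$, $e\in H$ and $x\in X_1$. Fix $t\in(0,T)$, let $\tau\to0$ along admissible stepsizes, and put $n=n(t)\coloneqq\lfloor t/\tau\rfloor$. Then
\[
AY_n=\int_0^t\one_{\{s<t_n\}}AR_\tau^{m}g(s)\,dW(s),\qquad m=m(s)\coloneqq n-\lfloor s/\tau\rfloor.
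\]
For fixed $s<t$ we have $t_m\to t-s$ and $m\to\infty$. By \eqref{eq:kernel} with $(k,\beta)=(1,1)$,
\[
\|AR_\tau^mx-e^{-t_mA}Ax\|_{X_0}\lesssim m^{-1}\|x\|_{X_1},\qquad x\in X_1.
\]
So the integrand converges boundedly to $e^{-(t-s)A}Ag(s)$, and Proposition \ref{prop:BDG} gives $\|AY_{n(t)}-Ay(t)\|_p\to0$. By Fatou's lemma,
\[
\int_0^T\|Ay(t)\|_p^p\,t^\alpha\,dt\le\liminf_{\tau\to0}\int_0^T\|AY_{n(t)}\|_p^p\,t_{n(t)+1}^\alpha\,dt\le C_{\DSMR}^p\|g\|_{p,\alpha}^p.
\]

These step processes are dense for the norm $\|\cdot\|_{p,\alpha}$. Indeed, after restricting to a compact subinterval of $(0,T)$, this follows from the unweighted case \cite[Section 2]{NVW07} and the density of $X_1$ in $X_{1/2}$. For general $g$, choose step processes $g_l\to g$, with mild solutions $y_l$. Then $(Ay_l)$ is Cauchy in $L^p(\Omega;L^p(0,T,w_\alpha;X_0))$, and $\|y_l(t)-y(t)\|_p\to0$ for each $t$ by Proposition \ref{prop:BDG} and \eqref{eq:Holder}. As $A$ is closed, $y\in X_1$ almost everywhere and the estimate passes to the limit. Thus $C_{\SMR}\le C_{\DSMR}$. \qed

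\section{Discrete maximal estimates}\label{sec:max}

In this section $T=\infty$, $p\in(2,\infty)$, $\alpha\in[0,\frac p2-1)$ and $a\coloneqq\alpha/p$. We fix a version of $I_g$ that is continuous in $X_{1/2}$, extend it by zero to negative times, and use it in \eqref{eq:conv} for all stepsizes.

\subsection{The weighted maximal estimate}
The following theorem contains Theorem \ref{thm:intromax} and both estimates of \cite[Theorem 6.1]{EV}.

\begin{theorem}\label{thm:max}
Let Assumption \ref{ass} hold and let $0\in\rho(A)$. There is a constant $C$ with the following property. For every $g\in L^p_{\mathbb F}(\Omega;L^p(\R_+,w_\alpha;\gamma(H,X_{1/2})))$ there is a random variable $\Xi\ge0$ with $\E\,\Xi^p\le C^p\|g\|_{p,\alpha}^p$ such that, almost surely,
\[
\|Y_n\|^p_{X_{1-\frac{1+\alpha}p,p}}+t_n^\alpha\,\|Y_n\|^p_{X_{1-\frac1p,p}}\le\Xi^p\qquad\text{for all $\tau>0$ and $n\ge1$}.
\]
\end{theorem}

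We will take for $\Xi$ a constant multiple of $\|\mu\|_{L^p(\R_+)}$, where
\[
\mu(h)\coloneqq h^{-1/2}\sup_{t\ge0}\ \sup_{t-h\le s\le t}(t+h)^a\,\|I_g(t)-I_g(s)\|_{X_{1/2}},\qquad h>0.
\]
For $\alpha=0$, this norm is the $B^{1/2-1/p}_{\infty,p}$-seminorm of $I_g$. The function $\mu$ is jointly measurable in $(\omega,h)$, since by continuity one may restrict the supremum to rational values of $t$ and $(t-s)/h$.

\subsection{The modulus of continuity of a stochastic integral}
Bounding the supremum in $\mu(h)$ by an $\ell^p$-sum over intervals of length $h$ only gives $\E\mu(h)^p\lesssim h^{-1}\|g\|_{p,\alpha}^p$, which just fails to be integrable. An $\ell^{2p}$-sum leaves room for interpolation.

\begin{lemma}\label{lem:modulus}
We have $\displaystyle\E\int_0^\infty\mu(h)^p\,dh\lesssim\|g\|_{p,\alpha}^p$.
\end{lemma}

\begin{proof}
Since $a<\frac12-\frac1p$, we can choose $b\in(2,p)$ with $a<\frac12-\frac1b$. For $h>0$ and $j\ge0$ let $J_j\coloneqq[jh,(j+1)h]$, and define a sublinear operator on functions on $\R_+$ by
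\[
S\varphi(h)\coloneqq\Big(\sum_{j\ge0}\big(h^{-1/b}\|\varphi\|_{L^b(J_j)}\big)^{2p}\Big)^{1/(2p)}.
\]

\emph{Step 1: $S$ is bounded on $L^p(\R_+)$.} For $q\in[b,2p]$, H\"older's inequality on each $J_j$ and the inclusion $\ell^q\subseteq\ell^{2p}$ give $S\varphi(h)\le h^{-1/q}\|\varphi\|_{L^q(\R_+)}$. Hence
\[
|\{h>0\colon S\varphi(h)>\lambda\}|\le\lambda^{-q}\|\varphi\|_{L^q(\R_+)}^q,\qquad\lambda>0.
\]
So $S$ is of weak types $(b,b)$ and $(2p,2p)$. Since $b<p<2p$, the Marcinkiewicz interpolation theorem \cite[Theorem 1.3.2]{Gra} shows that $S$ is bounded on $L^p(\R_+)$.

\emph{Step 2: a bound at each scale.} Let $\varphi\coloneqq w_aG$. We claim that
\begin{equation}\label{eq:scale}
\E\,\mu(h)^p\lesssim\E\,(S\varphi(h))^p,\qquad h>0.
\end{equation}
Fix $h$. For $t\in[0,\infty]$ put $c_j\coloneqq((j+1)h)^ah^{-1/2}$ and
\[
\xi_j(t)\coloneqq\sup_{s\in J_j}\|I_g(s\wedge t)-I_g(jh\wedge t)\|_{X_{1/2}},
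\]
and let
\[
U_t\coloneqq\sum_{j\ge0}\big(c_j\xi_j(t)\big)^{2p},\qquad V_t\coloneqq\big(S(\one_{[0,t]}\varphi)(h)\big)^{2p}.
\]
On bounded time intervals only finitely many terms of these series are nonzero. Thus $U$ and $V$ are continuous, adapted and nondecreasing, and they start at zero. Let $\sigma$ be a bounded stopping time. Proposition \ref{prop:BDG}, applied in $X_{1/2}$ to $\one_{J_j\cap[0,\sigma]}\,g$, and \eqref{eq:Holder} give
\[
\E U_\sigma\lesssim\sum_{j\ge0}\E\big(c_j\|\one_{[0,\sigma]}G\|_{L^2(J_j)}\big)^{2p}\lesssim\E V_\sigma.
\]
By Proposition \ref{prop:Lenglart}, $\E U_\infty^{1/2}\lesssim\E V_\infty^{1/2}=\E(S\varphi(h))^p$.

Now let $t\in J_j$ and $t-h\le s\le t$. Then $\|I_g(t)-I_g(s)\|_{X_{1/2}}\le2\xi_j(\infty)+2\xi_{j-1}(\infty)$, where $\xi_{-1}\coloneqq0$. Moreover, $(t+h)^ah^{-1/2}$ is at most $2^ac_j$, and at most $3^ac_{j-1}$ if $j\ge1$. Hence
\[
\mu(h)^p\lesssim\sup_{j\ge0}\big(c_j\xi_j(\infty)\big)^p\le U_\infty^{1/2},
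\]
which proves \eqref{eq:scale}.

Finally, integrate \eqref{eq:scale} over $h$ and apply Step 1 to each path of $\varphi$. This gives
\[
\E\int_0^\infty\mu(h)^p\,dh\lesssim\E\|S\varphi\|_{L^p(\R_+)}^p\lesssim\E\|\varphi\|_{L^p(\R_+)}^p=\|g\|_{p,\alpha}^p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
The rest of the argument is deterministic. Fix a path of $I_g$, a stepsize $\tau$, and $n\ge1$.

\subsubsection{Summation by parts}
For $m\ge0$ let $D_m\coloneqq I_g(t_n)-I_g(t_n-t_m)$. Then $D_0=0$, and $D_m=I_g(t_n)$ for $m\ge n$. By \eqref{eq:conv}, for every $L\ge n$,
\[
Y_n=\sum_{m=1}^LR_\tau^m(D_m-D_{m-1})=\sum_{m=1}^L(R_\tau^m-R_\tau^{m+1})D_m+R_\tau^{L+1}I_g(t_n).
\]
As $L\to\infty$, the last term tends to zero in $X_0$. This follows from \eqref{eq:kernel} with $(k,\beta)=(0,\frac12)$ and the bound $\|e^{-tA}\|\le\|A^{-1}\|\,\|Ae^{-tA}\|\lesssim t^{-1}$. Thus, in $X_0$,
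\begin{equation}\label{eq:parts}
Y_n=\sum_{m\ge1}x_m,\qquad x_m\coloneqq(R_\tau^m-R_\tau^{m+1})D_m.
\end{equation}
Lemma \ref{lem:scheme} allows us to compare both $R_\tau^m$ and $R_\tau^{m+1}$ with $e^{-t_{m+1}A}$. Since $0\in\rho(A)$, we have $\|x\|_{X_1}\lesssim\|Ax\|_{X_0}$, and so
\begin{equation}\label{eq:pieces}
\|x_m\|_{X_k}\lesssim\tau\,t_m^{-1/2-k}\|D_m\|_{X_{1/2}},\qquad k\in\{0,1\}.
\end{equation}

\subsubsection{Estimating the $K$-functional}
For $u\in[t_m,t_{m+1}]$ we have $t_m\le u\le2t_m$, and by the definition of $\mu$,
\[
\|D_m\|_{X_{1/2}}\le u^{1/2}(t_n+u)^{-a}\mu(u).
\]
From $K(h,x_m)\le\min\{\|x_m\|_{X_0},h\|x_m\|_{X_1}\}$ and \eqref{eq:pieces} we therefore get
\[
\frac{K(h,x_m)}h\lesssim\frac{\tau\,t_m^{-1/2}\|D_m\|_{X_{1/2}}}{\max\{h,t_m\}}\lesssim\int_{t_m}^{t_{m+1}}\frac{\mu(u)}{(t_n+u)^a\max\{h,u\}}\,du.
\]
We sum over $m$ using \eqref{eq:parts}, note that $\frac{t_n+h}{t_n+u}\le\max\{1,\frac hu\}$, and substitute $u=hv$. The result is
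\[
(t_n+h)^a\,\frac{K(h,Y_n)}h\lesssim\int_0^\infty\kappa(v)\,\mu(hv)\,dv,\qquad
\kappa(v)\coloneqq\begin{cases}v^{-a},&v\le1,\\ v^{-1},&v>1.\end{cases}
\]
By Minkowski's integral inequality,
\[
\Big(\int_0^\infty\Big(\frac{K(h,Y_n)}h\Big)^p(t_n+h)^\alpha\,dh\Big)^{1/p}\lesssim\|\mu\|_{L^p(\R_+)}\int_0^\infty\kappa(v)\,v^{-1/p}\,dv.
\]
The last integral is finite because $a+\frac1p<1$. Since $h^\alpha+t_n^\alpha\le2(t_n+h)^\alpha$, the formula \eqref{eq:tracenorm}, used with the exponents $\alpha$ and $0$, yields
\[
\|Y_n\|^p_{X_{1-\frac{1+\alpha}p,p}}+t_n^\alpha\,\|Y_n\|^p_{X_{1-\frac1p,p}}\lesssim\|\mu\|_{L^p(\R_+)}^p.
\]
The right-hand side depends on neither $n$ nor $\tau$, and Lemma \ref{lem:modulus} bounds its expectation. \qed

\end{document}
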